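# Integration by parts for space-dependent fractional-order operators by one-sided mollification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a classical pseudodifferential operator on $\mathbb R^n$ of order $2a$, $0<a<1$, with even symbol, and let $\Omega$ be smooth and bounded. We give a short proof of Grubb's integration-by-parts formula for $P$ on $\Omega$, and of the associated identity of Pohozaev type, in their full range of Sobolev and Hölder spaces. The boundary profile $d^a$, where $d(x)=\operatorname{dist}(x,\partial\Omega)$, is mollified towards the interior, and the boundary term comes out as Euler's beta integral. The argument takes place directly on $\Omega$, with no factorization of $P$ and no reduction to a half-space. It applies to any smooth vector field and does not use ellipticity.

## 1. Introduction

Although the fractional Laplacian $(-\Delta)^a=\operatorname{Op}(|\xi|^{2a})$, $0<a<1$, is nonlocal, it obeys an integration-by-parts formula with a local boundary term. The formula concerns solutions of the Dirichlet problem
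$$
r^+Pu=f\ \text{ in }\Omega,\qquad \operatorname{supp}u\subset\overline\Omega. \tag{1.1}
$$
These behave like $d^a$ at the boundary, and the trace $\gamma_0(d^{-a}u)$ takes the place of the normal derivative. The formula was found by Ros-Oton and Serra [RS14], and extended to anisotropic translation-invariant operators in [RSV17].

Grubb [G16] proved it for $x$-dependent classical pseudodifferential operators ($\psi$do's) of order $2a$ that have even symbol and are elliptic avoiding a ray. Her proof constructs a factorization $P\sim P^-P^+$ in a calculus of generalized $\psi$do's, treats the half-space, and passes to $\Omega$ by a special partition of unity. In [G18] she obtained a full Green's formula, which contains the result and does not require ellipticity. That proof rests on order reduction, the Boutet de Monvel calculus and localization. A Wiener–Hopf argument for $x$-independent symbols on a half-space is given in [G22].

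There are also later proofs by real methods. Dipierro, Ros-Oton, Serra and Valdinoci [DRSV22] treat stable operators, first on a half-space and then by approximation. Djitte, Fall and Weth [DFW21, DFW23] treat $(-\Delta)^a$ and general vector fields by cutting off $u$ near the boundary. Ortega [O26] treats the fractional $p$-Laplacian by deforming $u$ along a flow. These works allow less smooth boundaries than we do, but their operators are translation-invariant.

The purpose of this note is to give a direct proof in the setting of [G16]. Let $X=\sum_jX_j(x)\partial_j$ be a smooth real vector field, and set
$$
P_X=[P,X]-(\operatorname{div}X)P .
$$
Our main result is that when $P$ has even symbol,
$$
\int_\Omega\big(Pu\,X\bar u'+Xu\,\overline{P^*u'}\big)\,dx
=\Gamma(a+1)^2\int_{\partial\Omega}(X\cdot\nu)\,s_0\,\gamma_0(d^{-a}u)\,\gamma_0(d^{-a}\bar u')\,d\sigma+\int_\Omega P_Xu\,\bar u'\,dx. \tag{1.2}
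$$
Here $\nu$ is the interior unit normal, and $s_0(x)=p_0(x,\nu(x))$ with $p_0$ the principal symbol. The formula holds for $u,u'\in H^{a(s)}(\overline\Omega)$ with $s\ge a+1$, and with dualities for $s>a+\frac12$. The choice $X=\partial_j$ gives the main theorem of [G16] (Theorem 4.5 there), and $X=x\cdot\nabla$ gives its Pohozaev-type formula (Theorem 4.7).

The idea is the following. For $u=d^av$ with $v$ smooth, $Pu$ is bounded in $\Omega$, whereas just outside $\Omega$ it behaves like
$$
-\frac{\Gamma(1+a)}{\Gamma(1-a)}\,s_0v\,|d|^{-a}.
$$
We move the profile $d^a$ inwards by a small amount $\tau$ and average over $\tau$. Then $u$ becomes a test function, for which integration by parts is trivial. The singularity of $Pu$ moves into $\Omega$ as well, and meets the singularity $ad^{a-1}$ of $\nabla u'$. The two contribute
$$
\frac{\Gamma(1+a)}{\Gamma(1-a)}\int_0^\tau(\tau-t)^{-a}\,at^{a-1}\,dt=\Gamma(1+a)^2,
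$$
whatever the size of $\tau$. This is the constant in the boundary term.

The ingredients have predecessors. Moving the support into $\Omega$ goes back to the dilations in [RS14]. Applying the interior identity to approximations of $u$ and computing the defect is the scheme of [DFW21, DFW23], which is the closest to ours. Writing $d^av$ as a superposition of oscillations is Hörmander's approach to conormal distributions and the transmission condition [H85, Sect. 18.2]. Our contribution is to approximate by a one-sided *convolution* in the variable $d$. This multiplies each oscillation by a scalar, so a single sup-norm estimate controls all the errors.

For smooth $u/d^a$ and $u'/d^a$, the proof uses only the standard symbol rules and the leading term in the action of a $\psi$do on an exponential. The passage to $H^{a(s)}(\overline\Omega)$ is by continuity. It uses the basic properties of these spaces from [G15], on which the statement in [G16] also relies. No result of [G16], and no Green's formula for a nonlocal operator, enters the proof.

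*Plan of the paper:* Section 2 introduces the mollification and describes how $P$ acts on it. Section 3 proves (1.2) when $u/d^a$ and $u'/d^a$ are smooth. Section 4 extends it to Sobolev and Hölder spaces. The Appendix states the facts that are quoted.

## 2. One-sided mollification

### 2.1 Some notation

Throughout, $0<a<1$, $\Omega\subset\mathbb R^n$ is open, bounded and smooth, and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. We write $r^+$ for restriction to $\Omega$, $e^+$ for extension by zero, and $\gamma_0$ for the boundary value taken from $\Omega$. Under an integral over $\Omega$, $r^+$ is omitted.

Fix a tubular neighborhood $\Sigma=\{x'+t\nu(x')\mid x'\in\partial\Omega,\ |t|<t_0\}$ of $\partial\Omega$. Let $d\in C^\infty(\mathbb R^n)$ be positive in $\Omega$, negative outside $\overline\Omega$, and equal to $t$ on $\Sigma$. Then $|\nabla d|=1$ on $\Sigma$, and $\nabla d=\nu$ on $\partial\Omega$. We extend $s_0$ to $\Sigma$ by $s_0(x)=p_0(x,\nabla d(x))$, and denote
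$$
\mathcal E_a(\overline\Omega)=e^+d^aC^\infty(\overline\Omega).
$$

If $g\in C(\overline\Omega)$ has support in $\Sigma$, integration over the level sets of $d$ gives
$$
\int_\Omega F(d)\,g\,dx=\int_0^\infty F(t)G(t)\,dt\quad\text{for }F\in L_1(\mathbb R_+). \tag{2.1}
$$
Here $G(t)=\int_{\{d=t\}}g\,d\sigma$ is bounded and continuous for $t\ge0$, and $G(0)=\int_{\partial\Omega}g\,d\sigma$.

Formula (1.2) is unchanged if $P$ and $X$ are replaced by $\chi P\chi$ and $\chi X$, where $\chi\in C_0^\infty(\mathbb R^n)$ is real and equals $1$ near $\overline\Omega$. The behavior of $P$ and $X$ at infinity is therefore immaterial. Operators such as $(-\Delta)^a$, which differ from a classical $\psi$do by an operator with smooth kernel, are included.

### 2.2 The approximating functions

Define two integrable functions on $\mathbb R$ by
$$
h(t)=t^ae^{-t}\,1_{\{t>0\}},\qquad k(t)=|t|^{-a}e^{t}\,1_{\{t<0\}}.
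$$
Their Fourier transforms are
$$
\hat h(\lambda)=\Gamma(1+a)(1+i\lambda)^{-1-a},\qquad \hat k(\lambda)=\Gamma(1-a)(1-i\lambda)^{a-1}.
$$
Set $c_a=\Gamma(1+a)/\Gamma(1-a)$. Since $\langle\lambda\rangle^{2a}=(1+i\lambda)^a(1-i\lambda)^a$,
$$
\langle\lambda\rangle^{2a}\hat h(\lambda)+c_a\hat k(\lambda)=\Gamma(1+a)(1-i\lambda)^a\Big(\frac1{1+i\lambda}+\frac1{1-i\lambda}\Big)=O(\langle\lambda\rangle^{a-2}). \tag{2.2}
$$

Choose $\varrho\in C_0^\infty(]0,1[)$ with $\varrho\ge0$ and $\int\varrho\,dt=1$. For $\delta>0$, set
$$
\varrho_\delta(t)=\delta^{-1}\varrho(t/\delta),\qquad h_\delta=\varrho_\delta*h,\qquad k_\delta=\varrho_\delta*k .
$$
Both $h_\delta$ and $k_\delta$ are smooth. Moreover, $\operatorname{supp}h_\delta\subset\,]0,\infty[$, and $k_\delta(t)=0$ for $t\ge\delta$.

Let $u\in\mathcal E_a(\overline\Omega)$. Using a cutoff function equal to $1$ near $\partial\Omega$, we can write
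$$
u=v\,h(d)+u_0,\qquad v\in C_0^\infty(\Sigma),\quad u_0\in C_0^\infty(\Omega),
$$
and then $\gamma_0v=\gamma_0(d^{-a}u)$. We define
$$
u_\delta=v\,h_\delta(d)+u_0\in C_0^\infty(\Omega).
$$
As $h,h'\in L_1(\mathbb R)$, we have $h_\delta\to h$ and $h_\delta'\to h'$ in $L_1(\mathbb R)$ for $\delta\to0$. By (2.1), it follows that
$$
u_\delta\to u\ \text{ and }\ \nabla u_\delta\to\nabla u\quad\text{in }L_1(\mathbb R^n). \tag{2.3}
$$

### 2.3 The action of $P$

**Theorem 2.1.** *Let $P$ be a classical $\psi$do of order $2a$ with even principal symbol, and let $u\in\mathcal E_a(\overline\Omega)$. Then $r^+Pu\in C(\overline\Omega)$, and*
$$
Pu_\delta=-c_a\,s_0v\,k_\delta(d)+R_\delta\quad\text{on }\overline\Omega, \tag{2.4}
$$
*where $R_\delta\to r^+Pu$ uniformly on $\overline\Omega$ for $\delta\to0$.*

*Proof.* Apply the standard estimate (A.3) with the phase $d$ when $\lambda\ge1$, and with the phase $-d$ when $\lambda\le-1$. Since $p_0(x,-\nabla d)=p_0(x,\nabla d)$, we get
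$$
P(ve^{i\lambda d})=\langle\lambda\rangle^{2a}s_0v\,e^{i\lambda d}+O(\langle\lambda\rangle^{2a-1})
$$
uniformly on $\overline\Omega$. This holds for all real $\lambda$, being trivial for $|\lambda|\le1$. Multiplication by $\hat h(\lambda)=O(\langle\lambda\rangle^{-1-a})$ and use of (2.2) give
$$
\hat h(\lambda)P(ve^{i\lambda d})=-c_a\hat k(\lambda)\,s_0v\,e^{i\lambda d}+b(x,\lambda), \tag{2.5}
$$
where $b$ is continuous and $|b(x,\lambda)|\le C\langle\lambda\rangle^{a-2}$ on $\overline\Omega\times\mathbb R$.

By Fourier inversion,
$$
v\,h_\delta(d)=\frac1{2\pi}\int\hat\varrho(\delta\lambda)\,\hat h(\lambda)\,ve^{i\lambda d}\,d\lambda,
$$
and likewise for $k_\delta$. The integral converges in $C_0^\infty(\mathbb R^n)$ because $\hat\varrho$ is rapidly decreasing, so $P$ may be applied under the integral sign. Inserting (2.5), we obtain (2.4) with
$$
R_\delta(x)=Pu_0(x)+\frac1{2\pi}\int\hat\varrho(\delta\lambda)\,b(x,\lambda)\,d\lambda .
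$$
Here $|\hat\varrho|\le1$ and $\hat\varrho(\delta\lambda)\to1$, and $\langle\lambda\rangle^{a-2}$ is integrable since $a<1$. Hence $R_\delta$ converges uniformly on $\overline\Omega$ to a continuous function $R$.

Finally, $Pu_\delta=R_\delta$ where $d\ge\delta$, and $Pu_\delta\to Pu$ as distributions by (2.3). Thus $R=Pu$ in $\Omega$. $\square$

## 3. Integration by parts for functions in $\mathcal E_a$

The first term in (2.4) concentrates at the boundary. We compute its effect on functions with the singularity $d^{a-1}$.

**Lemma 3.1.** *Let $P$ and $u$ be as in Theorem 2.1, and let $w\in C(\overline\Omega)$. Then*
$$
\lim_{\delta\to0}\int_\Omega Pu_\delta\,d^{a-1}w\,dx=\int_\Omega Pu\,d^{a-1}w\,dx-\Gamma(a)\Gamma(a+1)\int_{\partial\Omega}s_0\,\gamma_0(d^{-a}u)\,\gamma_0w\,d\sigma. \tag{3.1}
$$

*Proof.* Insert (2.4). As $d^{a-1}\in L_1(\Omega)$, the term $R_\delta$ gives the first integral on the right. For the other term, (2.1) with $g=s_0vw$ and Fubini's theorem give
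$$
\int_\Omega k_\delta(d)\,d^{a-1}s_0vw\,dx=\int_0^\delta\varrho_\delta(\tau)B(\tau)\,d\tau,
$$
where
$$
B(\tau)=\int_0^\tau(\tau-t)^{-a}t^{a-1}e^{t-\tau}G(t)\,dt=\int_0^1(1-\theta)^{-a}\theta^{a-1}e^{(\theta-1)\tau}G(\theta\tau)\,d\theta .
$$
By dominated convergence, $B(\tau)\to\Gamma(a)\Gamma(1-a)G(0)$ for $\tau\to0+$. The averages of $B$ against $\varrho_\delta$ have the same limit. Since $c_a\Gamma(1-a)=\Gamma(a+1)$ and $G(0)=\int_{\partial\Omega}s_0vw\,d\sigma$, this shows (3.1). $\square$

**Theorem 3.2.** *Let $P$ be a classical $\psi$do of order $2a$ with even principal symbol, and let $X$ be a smooth real vector field. Then (1.2) holds for all $u,u'\in\mathcal E_a(\overline\Omega)$.*

*Proof.* The operators $P^*$ and $P_X$ are also classical of order $2a$ with even principal symbol, cf. (A.1)–(A.2). Since $u_\delta\in C_0^\infty(\Omega)$, the definitions of the distribution derivative and of the adjoint give
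$$
\int_\Omega Pu_\delta\,X\bar u'\,dx=-\int_\Omega(X+\operatorname{div}X)Pu_\delta\,\bar u'\,dx,\qquad
\int_\Omega Xu_\delta\,\overline{P^*u'}\,dx=\int_\Omega PXu_\delta\,\bar u'\,dx.
$$
Adding these, we have
$$
\int_\Omega Pu_\delta\,X\bar u'\,dx+\int_\Omega Xu_\delta\,\overline{P^*u'}\,dx=\int_\Omega P_Xu_\delta\,\bar u'\,dx. \tag{3.2}
$$
Write $\bar u'=d^az$ in $\Omega$, with $z\in C^\infty(\overline\Omega)$, and let $\delta\to0$ in each term.

In the first integral, $X\bar u'=d^{a-1}w$ with $w=az\,Xd+d\,Xz$, so that $\gamma_0w=a(X\cdot\nu)\gamma_0(d^{-a}\bar u')$. By Lemma 3.1 and $a\Gamma(a)=\Gamma(a+1)$, the limit is
$$
\int_\Omega Pu\,X\bar u'\,dx-\Gamma(a+1)^2\int_{\partial\Omega}(X\cdot\nu)\,s_0\,\gamma_0(d^{-a}u)\,\gamma_0(d^{-a}\bar u')\,d\sigma .
$$

The second integral tends to $\int_\Omega Xu\,\overline{P^*u'}\,dx$ by (2.3), since $r^+P^*u'$ is bounded by Theorem 2.1.

In the third integral, $\bar u'=d^{a-1}w$ with $w=zd$, which vanishes on $\partial\Omega$. By Lemma 3.1 for $P_X$, the limit is $\int_\Omega P_Xu\,\bar u'\,dx$.

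Thus (3.2) converges to (1.2). $\square$

## 4. Integration by parts in Sobolev and Hölder spaces

The spaces used here, and their properties (F1)–(F5), are listed in the Appendix.

**Theorem 4.1.** *Let $P$ be a classical $\psi$do on $\mathbb R^n$ of order $2a$, $0<a<1$, with even symbol. Let $X$ be a smooth real vector field, and let $u,u'\in H^{a(s)}(\overline\Omega)$ with $s>a+\frac12$.*

$1^\circ$ *Let $0<\varepsilon<1$ with $\varepsilon\le s-a-\frac12$, and set $\beta=\frac12-a+\varepsilon$. Then*
$$
\begin{aligned}
&\langle r^+Pu,Xu'\rangle_{\overline H^\beta,\dot H^{-\beta}}+\langle Xu,r^+P^*u'\rangle_{\dot H^{-\beta},\overline H^\beta}\\
&\qquad=\Gamma(a+1)^2\int_{\partial\Omega}(X\cdot\nu)\,s_0\,\gamma_0(d^{-a}u)\,\gamma_0(d^{-a}\bar u')\,d\sigma+\langle r^+P_Xu,u'\rangle_{\overline H^\beta,\dot H^{-\beta}}.
\end{aligned}\tag{4.1}
$$
*For $a\le\frac12$, the last term is a scalar product in $L_2(\Omega)$.*

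$2^\circ$ *If $s\ge a+1$, then (1.2) holds with absolutely convergent integrals. In particular, it holds for $u,u'\in C_*^{a(1+a+\varepsilon)}(\overline\Omega)$, any $\varepsilon>0$.*

*Proof.* $1^\circ$. Since $e^+\overline H^{s-a}(\Omega)\subset\dot H^{\frac12-\varepsilon}(\overline\Omega)$, the definition (A.4) gives a continuous inclusion $H^{a(s)}(\overline\Omega)\subset\dot H^{1-\beta}(\overline\Omega)$. So $I$ and $X$ map $H^{a(s)}(\overline\Omega)$ continuously into $\dot H^{-\beta}(\overline\Omega)$.

The operators $P$, $P^*$ and $P_X$ have even symbols, and $s-2a\ge\beta$. By (F2), $r^+P$, $r^+P^*$ and $r^+P_X$ therefore map $H^{a(s)}(\overline\Omega)$ continuously into $\overline H^\beta(\Omega)$. Together with (F3), this shows that each term in (4.1) is a continuous sesquilinear form on $H^{a(s)}(\overline\Omega)$.

For $u,u'\in\mathcal E_a(\overline\Omega)$, each duality pairs a function in $C^\infty(\overline\Omega)$ with a function in $L_1(\mathbb R^n)$ supported in $\overline\Omega$, and so equals the corresponding integral. In this case (4.1) is Theorem 3.2. The general case follows by the density (F1). When $a\le\frac12$, we have $\beta>0$, and both entries in the last duality are in $L_2(\Omega)$.

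$2^\circ$. Take $\varepsilon=a/2$ in $1^\circ$, so that $\beta=(1-a)/2\in\,]0,\frac12[$. The last term in (4.1) is again an $L_2$-scalar product.

By (F4), $u=e^+d^aw+u_1$ with $w\in\overline H^1(\Omega)$ and $u_1\in H^1(\mathbb R^n)$. Since $\beta+a-1=-\beta$, we have in $\Omega$ that
$$
d^\beta|Xu|\le C\big(d^{-\beta}|w|+|\nabla w|+|\nabla u_1|\big),
$$
and the right-hand side is in $L_2(\Omega)$ by Hardy's inequality (F5). By the same inequality, $\int_\Omega f\,X\bar u\,dx$ converges absolutely for $f\in\overline H^\beta(\Omega)$ and depends continuously on $f$. It equals $\langle f,Xu\rangle$ for $f$ in the dense subspace $C_0^\infty(\Omega)$, hence for all $f\in\overline H^\beta(\Omega)$. The same holds for $u'$, so (4.1) takes the form (1.2).

Finally, $\overline C_*^{1+\varepsilon}(\Omega)\subset\overline H^1(\Omega)$ for any $\varepsilon>0$, as $\Omega$ is bounded. Hence $C_*^{a(1+a+\varepsilon)}(\overline\Omega)\subset H^{a(a+1)}(\overline\Omega)$ by (A.4). $\square$

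The two formulas of [G16] are special cases.

**Corollary 4.2.** *Let $P=\operatorname{Op}(p)$ and $u,u'$ be as in Theorem 4.1 $2^\circ$. For $j=1,\dots,n$,*
$$
\int_\Omega\big(Pu\,\partial_j\bar u'+\partial_ju\,\overline{P^*u'}\big)\,dx=\Gamma(a+1)^2\int_{\partial\Omega}\nu_js_0\,\gamma_0(d^{-a}u)\,\gamma_0(d^{-a}\bar u')\,d\sigma+\int_\Omega[P,\partial_j]u\,\bar u'\,dx. \tag{4.2}
$$
*Moreover,*
$$
\begin{aligned}
\int_\Omega\big(Pu\,(x\cdot\nabla\bar u')+(x\cdot\nabla u)\,\overline{P^*u'}\big)\,dx
&=\Gamma(a+1)^2\int_{\partial\Omega}(x\cdot\nu)\,s_0\,\gamma_0(d^{-a}u)\,\gamma_0(d^{-a}\bar u')\,d\sigma\\
&\quad-n\int_\Omega Pu\,\bar u'\,dx+\int_\Omega[P,x\cdot\nabla]u\,\bar u'\,dx.
\end{aligned}\tag{4.3}
$$
*The commutators are $[P,\partial_j]=-\operatorname{Op}(\partial_{x_j}p)$ and $[P,x\cdot\nabla]=\operatorname{Op}(\xi\cdot\nabla_\xi p-x\cdot\nabla_xp)$. For $u,u'\in H^{a(s)}(\overline\Omega)$ with $s>a+\frac12$, both formulas hold with dualities as in (4.1).*

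*Proof.* Take $X=\partial_j$ and $X=x\cdot\nabla$, with divergence $0$ and $n$ respectively. The symbol of $[P,\partial_j]$ is found by differentiating under the integral sign. For the second commutator, $\mathcal F(x\cdot\nabla\varphi)=-\operatorname{div}_\xi(\xi\hat\varphi)$ gives
$$
P(x\cdot\nabla)=\operatorname{Op}(i(x\cdot\xi)p+\xi\cdot\nabla_\xi p),
$$
while $(x\cdot\nabla)P=\operatorname{Op}(i(x\cdot\xi)p+x\cdot\nabla_xp)$. $\square$

**Remark 4.3.** Ellipticity is needed only to know that solutions of (1.1) lie in the above spaces. Suppose that $p_0$ avoids a ray $\{re^{i\theta}\mid r\ge0\}$. By [G15, Sect. 3], the factorization index at $x\in\partial\Omega$ is $a+(\alpha_+-\alpha_-)/2\pi i$. Here $\alpha_\pm$ are the limits for $\tau\to\pm\infty$ of a continuous logarithm of $|\xi'+\tau\nu|^{-2a}p_0(x,\xi'+\tau\nu)$, with $\xi'\ne0$ tangential. The ray condition lets us use a single branch of the logarithm, so $\alpha_\pm=\log p_0(x,\pm\nu)$. These agree by evenness, and the index is $a$, for $P$ as well as for $P^*$.

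Then [G15, Th. 4.4] shows that a solution $u\in\dot H^\sigma(\overline\Omega)$, $\sigma>a-\frac12$, of (1.1) with $f\in\overline H^{s-2a}(\Omega)$, $s>a-\frac12$, lies in $H^{a(s)}(\overline\Omega)$. Likewise, [G14, Th. 4.2] shows that a bounded solution with $f\in\overline C_*^{1-a+\varepsilon}(\Omega)$ lies in $C_*^{a(1+a+\varepsilon)}(\overline\Omega)$.

Thus (4.2) and (4.3) hold for such solutions when $f\in\overline H^{1-a}(\Omega)$ or $f\in C^{1-a+\varepsilon}(\overline\Omega)$, and with dualities when $f\in\overline H^{\frac12-a+\varepsilon}(\Omega)$. This is the full range in [G16]. The semilinear Pohozaev identity and its applications are derived there from (4.3), and we do not repeat that derivation.

## Appendix: Spaces and pseudodifferential operators

**Symbols.** We write $\hat u(\xi)=\mathcal Fu(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $\operatorname{Op}(p)u=(2\pi)^{-n}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi$. A symbol $p\in S^m_{1,0}$ is classical if $p\sim\sum_{j\ge0}p_j$, with $p_j$ homogeneous of degree $m-j$ for $|\xi|\ge1$. It is *even* if $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$ for all $j$ and $|\xi|\ge1$. It has *even principal symbol* if this holds for $j=0$.

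By the rules of calculus [H85, Sect. 18.1], $P^*$ and $[P,X]$ have the symbols
$$
\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha D_x^\alpha\bar p, \tag{A.1}
$$
$$
\sum_{|\alpha|\ge1}\frac1{\alpha!}\,\partial_\xi^\alpha p\;D_x^\alpha(iX\cdot\xi)-X\cdot\nabla_xp, \tag{A.2}
$$
respectively, in the asymptotic sense. A derivative in $\xi$, or a factor $\xi_l$, changes the degree by one and reverses the parity. Hence $P^*$ and $P_X$ are classical of order $m$, and they inherit either evenness property from $P$.

**Action on an exponential.** Let $P$ be classical of order $m$, let $v\in C_0^\infty(\mathbb R^n)$, and let $\phi$ be smooth and real with $|\nabla\phi|=1$ on $\operatorname{supp}v$. Then, uniformly on compact sets,
$$
e^{-i\lambda\phi}P(ve^{i\lambda\phi})=\lambda^mp_0(x,\nabla\phi)\,v+O(\lambda^{m-1})\quad\text{for }\lambda\ge1. \tag{A.3}
$$
This is the first term of the expansion by which $\psi$do's are defined in [H65]. We recall the argument.

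When $|\xi|/\lambda\notin[\frac12,2]$, integration by parts shows that $\mathcal F(ve^{i\lambda\phi})(\xi)=O((\lambda+|\xi|)^{-N})$ for all $N$. Take $\psi\in C_0^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ for $\frac12\le|\theta|\le2$. Up to $O(\lambda^{-N})$, the left-hand side of (A.3) equals
$$
\Big(\frac\lambda{2\pi}\Big)^n\iint e^{i\lambda((x-y)\cdot\theta+\phi(y)-\phi(x))}\,\psi(\theta)\,p(x,\lambda\theta)\,v(y)\,dy\,d\theta .
$$
The amplitude divided by $\lambda^m$ is bounded in $C_0^\infty$. The only critical point of the phase is $(y,\theta)=(x,\nabla\phi(x))$. There the phase is $0$, and the Hessian has determinant $\pm1$ and signature $0$. The stationary phase formula [H83, Sect. 7.7] gives (A.3).

**Spaces.** The space $\overline H^s(\Omega)$ consists of the restrictions to $\Omega$ of elements of $H^s(\mathbb R^n)$, and $\dot H^s(\overline\Omega)$ of the elements supported in $\overline\Omega$. The spaces $\overline H^s(\Omega)$ and $\dot H^{-s}(\overline\Omega)$ are dual under an extension of the $L_2(\Omega)$-scalar product. For $|s|<\frac12$, $e^+$ identifies $\overline H^s(\Omega)$ with $\dot H^s(\overline\Omega)$. The restricted Hölder–Zygmund spaces are denoted $\overline C_*^s(\Omega)$.

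The order-reducing operator $\Lambda_+^{(-a)}$ of [G15, Th. 1.3] maps $\dot H^t(\overline\Omega)$ homeomorphically onto $\dot H^{t+a}(\overline\Omega)$ for all $t$. It serves to define
$$
H^{a(s)}(\overline\Omega)=\Lambda_+^{(-a)}e^+\overline H^{s-a}(\Omega),\qquad C_*^{a(s)}(\overline\Omega)=\Lambda_+^{(-a)}e^+\overline C_*^{s-a}(\Omega), \tag{A.4}
$$
with the induced norms. We use the following facts, for $s>a+\frac12$.

**(F1)** $\mathcal E_a(\overline\Omega)$ is a dense subspace of $H^{a(s)}(\overline\Omega)$ [G15, Prop. 4.1].

**(F2)** Let $P$ be classical of order $2a$ with even symbol, not necessarily elliptic. Then $P$ satisfies the $a$-transmission condition, and $r^+P$ maps $H^{a(s)}(\overline\Omega)$ continuously into $\overline H^{s-2a}(\Omega)$ [G15, Th. 4.2]. In particular, it maps $\mathcal E_a(\overline\Omega)$ into $C^\infty(\overline\Omega)$.

**(F3)** The map $u\mapsto\gamma_0(d^{-a}u)$ extends from $\mathcal E_a(\overline\Omega)$ to a continuous map $H^{a(s)}(\overline\Omega)\to H^{s-a-\frac12}(\partial\Omega)$ [G15, Th. 5.1].

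**(F4)** $H^{a(a+1)}(\overline\Omega)\subset e^+d^a\overline H^1(\Omega)+\dot H^{a+1}(\overline\Omega)$ [G15, Th. 5.4].

**(F5)** For $0<\beta<\frac12$, $C_0^\infty(\Omega)$ is dense in $\overline H^\beta(\Omega)$, and $\|d^{-\beta}f\|_{L_2(\Omega)}\le C\|f\|_{\overline H^\beta(\Omega)}$ [LM72, Ch. 1, Sect. 11].
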